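# Large Bipolaron in a Polaron Gas beyond the Hartree–Fock Approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The stability of a large bipolaron immersed in a polaron gas is studied without the Hartree–Fock approximation, for bulk (3D) crystals and for (2D) films. Within the quasi-particle model of Smondyrev, Shanenko and Devreese we prove that the gas stabilizes the bipolaron at every concentration. The energy gain is at least the sum of a Fermi term and a Coulomb term, both explicit and positive. The destabilization by exchange predicted by those authors is therefore an artefact of the approximation, and the concentration needed to stabilize a metastable bipolaron tends to zero with its excess energy. At high concentrations their criterion is proved to be sufficient, up to an error of lower order than the exchange term.

---

The lattice polarization of an ionic crystal can hold two carriers together in spite of their charge. The resulting pair is a large bipolaron (see the review [1]). Its formation is controlled by the Fröhlich constant $\alpha$ and by the relative strength $u$ of the direct repulsion,

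$$
\alpha=\frac{e^2}{\sqrt2\,\hbar\omega_{\rm LO}}\left(\frac1{\varepsilon_\infty}-\frac1{\varepsilon_0}\right)\sqrt{\frac{m_b\omega_{\rm LO}}{\hbar}},\qquad u=\frac1{1-\varepsilon_\infty/\varepsilon_0}>1 . \tag{1}
$$

Here $m_b$ is the band mass, $\omega_{\rm LO}$ is the phonon frequency, and $\varepsilon_0,\varepsilon_\infty$ are the static and high-frequency dielectric constants.

Let $\delta=E_{bip}-2E_{pol}$ be the energy of a bipolaron measured from that of two polarons. An isolated pair is stable if $\delta\le0$, and a pair with $\delta>0$ is called metastable. Variational calculations in 3D give $\delta<0$ only for $\alpha$ above 6–7 and $u$ close to 1 [1,2]. It is known rigorously that there is no binding at large $u$, and that at strong coupling the pair keeps a finite radius up to the unbinding point [3].

Smondyrev, Shanenko and Devreese [4] observed that the condition $\delta\le0$ must be changed in a polaron gas. They described polarons and bipolarons as point charges with Coulomb forces screened by $\varepsilon_0$. In $D=2,3$ dimensions the Hartree–Fock approximation gave them the criterion

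$$
\delta\le\Delta_{HF}=\frac{p_F(p_F-p_d)}{m_{pol}},\qquad p_d=\frac{4\,m_{pol}e^2}{\pi(D-1)\hbar\varepsilon_0}. \tag{2}
$$

The Fermi momentum at concentration $n$ is $p_F=\hbar(3\pi^2n)^{1/3}$ in 3D and $p_F=\hbar(2\pi n)^{1/2}$ in 2D. According to (2), the gas helps the bipolaron only above the concentration $n_d$ at which $p_F=p_d$. Below $n_d$ the exchange term prevails, and even a bound pair may decay.

Correlations in the polaron gas have been treated in the random-phase and Hubbard approximations [5] and variationally in the crystalline phase [6]. A related energy difference governs the screening of nuclear fusion in plasmas, where it is known to favor fusion in the weak- and strong-screening limits [7]. We know of no controlled result for the degenerate gas at intermediate concentrations, where $n_d$ lies.

In this letter we keep the model of Ref. [4] and bound the exact counterpart of $\Delta_{HF}$ at all concentrations. The idea is to use the unknown ground state of the polaron gas as a trial state, with one of its particles relabelled as the bipolaron. The bipolaron then inherits the exchange-correlation hole of that particle. In (2) it has no hole at all.

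Until Eq. (19) we set $\hbar=m_{pol}=e^2/\varepsilon_0=1$, and we write $\gamma=m_{pol}/m_{bip}\ge0$. The particles move in a periodic box of side $L$ and volume $V=L^D$ with a uniform neutralizing background. The polarons are spin-1/2 fermions. The Hamiltonians without and with a bipolaron are

$$
H_N=\sum_{i=1}^N\frac{p_i^2}2+\sum_{i<j}v(\mathbf r_i-\mathbf r_j),\qquad H_{N,1}=H_N+\frac{\gamma p_0^2}2+2\sum_{i=1}^Nv(\mathbf r_0-\mathbf r_i). \tag{3}
$$

Here $v(\mathbf r)=V^{-1}\sum_{\mathbf k\ne0}\hat v(k)e^{i\mathbf k\cdot\mathbf r}$, with $\hat v=4\pi/k^2$ in 3D and $\hat v=2\pi/k$ in 2D. The interaction of a particle with its own images is omitted, since it changes the energy differences below only by $O(1/L)$.

Denote the ground state energies by $E_N(L)$ and $E_{N,1}(L)$. For total charge $Q$ and $L_Q=(Q/n)^{1/D}$, the exact stability condition is $\delta\le\Delta_Q$, where

$$
\Delta_Q=E_Q(L_Q)-E_{Q-2,1}(L_Q). \tag{4}
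$$

Shell effects can make $\Delta_Q$ oscillate, so we define its bulk value as the mean

$$
\Delta=\liminf_{J\to\infty}\frac1{\ln J}\sum_{Q=3}^{J}\frac{\Delta_Q}{Q}. \tag{5}
$$

If $\Delta_Q$ or its arithmetic mean has a limit, then $\Delta$ equals that limit. We do not need to assume that either exists. Below, $C$ denotes constants depending only on $D$, while $o(1)$ and $O(1/Q)$ refer to $Q\to\infty$ at fixed $n$ and $\gamma$.

Let $\Psi_Q$ be a ground state of $H_Q$ in the box $L_Q$. Let $W_Q$ and $\Pi_Q$ be its kinetic and Coulomb energies per particle, and put $f_Q=W_Q+\Pi_Q$. We compare it with the determinant built from a set $F$ of $Q$ lowest plane-wave spin orbitals. The corresponding energies $W_F$ and $\Pi_F$ of this determinant are Riemann sums, which converge to the familiar values

$$
W_0=\frac{D}{D+2}\,\frac{p_F^2}2,\qquad \Pi_0=-\frac{2D}{\pi(D^2-1)}\,p_F . \tag{6}
$$

We also need a standard lower bound on the Coulomb energy. Split $1/r$ into $\phi_1=\operatorname{erf}(Kr)/r$ and $\phi_2=\operatorname{erfc}(Kr)/r\ge0$. The Fourier transform $\hat\phi_1$ equals $\hat v\,e^{-k^2/4K^2}$ in 3D and $\hat v\operatorname{erfc}(k/2K)$ in 2D, so $0\le\hat\phi_1\le\hat v$. Moreover $\int\phi_2=CK^{1-D}$, and $V^{-1}\sum_{\mathbf k\neq0}\hat\phi_1\to\phi_1(0)=2K/\sqrt\pi$.

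Let $\rho_{\mathbf k}=\sum_je^{i\mathbf k\cdot\mathbf r_j}$ and $S(\mathbf k)=\|\rho_{\mathbf k}\Psi_Q\|^2/Q$. Discarding the positive pair terms $\phi_2$, but keeping their background contribution, gives

$$
\Pi_Q\ge\frac1{2V}\sum_{\mathbf k\ne0}\hat\phi_1(k)\,[S(\mathbf k)-1]-CnK^{1-D}. \tag{7}
$$

With $S\ge0$ and $K=p_F$ this yields $\Pi_Q\ge-Cp_F-o(1)$. The determinant minimizes the kinetic energy, so $W_Q\ge W_F$, and the variational principle gives $f_Q\le W_F+\Pi_F$. Hence

$$
W_0-o(1)\le W_Q\le W_0+Cp_F+o(1),\qquad -Cp_F-o(1)\le\Pi_Q\le\Pi_0+o(1). \tag{8}
$$

In particular $W_Q$, $\Pi_Q$ and $f_Q$ are bounded in $Q$.

The sign of the effect can now be found box by box. In $\Psi_Q$ every particle has mean kinetic energy $W_Q$, and every pair has mean interaction $2\Pi_Q/(Q-1)$. Regard particle 1 as the bipolaron and particle 2 as absent. The spin of particle 1 and the variables of particle 2 become parameters, and $\Psi_Q$ is antisymmetric in the remaining particles. The mean value of $H_{Q-2,1}$ in $\Psi_Q$ is therefore at least $E_{Q-2,1}(L_Q)$. On the other hand,

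$$
H_Q-H_{Q-2,1}=(1-\gamma)\frac{p_1^2}2+\frac{p_2^2}2+v(\mathbf r_1-\mathbf r_2)+\sum_{i\ge3}\big[v(\mathbf r_2-\mathbf r_i)-v(\mathbf r_1-\mathbf r_i)\big].
$$

The last sum has zero mean by symmetry. Thus, for every $Q\ge3$,

$$
\Delta_Q\ge(2-\gamma)W_Q+\frac{2\Pi_Q}{Q-1}. \tag{9}
$$

For $m_{bip}>m_{pol}/2$ it follows from (8) that $\liminf\Delta_Q\ge(2-\gamma)W_0>0$. The gas stabilizes the bipolaron in every sufficiently large box.

The derivation of (9) does not use the Coulomb form of $v$. It holds for any polaron–polaron potential, provided the bipolaron–polaron potential is at most twice as large. Nor does it matter whether the gas is a liquid or a crystal.

The same bound applies to complete pairing. For even $Q$, regard $Q/2$ of the particles as bipolarons and the rest as absent. This gives the trial energy $\gamma QW_Q/2+Q\Pi_Q(Q-2)/(Q-1)$. It bounds the energy of the Bose gas of bipolarons from above, because the unrestricted ground state of identical spinless particles is symmetric. The gain per bipolaron is again at least the right side of (9). Hence for $\gamma\le2$ and $\delta<(2-\gamma)W_0$ the unpaired gas is unstable by an extensive energy.

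To obtain the Coulomb contribution we use a better trial state. We relabel one particle of $\Psi_Q$ as the bipolaron and remove none. The total charge is now $Q+1$, so we dilate the state from $L_Q$ to $L_{Q+1}$. As in the virial theorem, this multiplies the kinetic energy by $s^2$ and the Coulomb energy by $s$, where $s=[Q/(Q+1)]^{1/D}$. Doubling the $Q-1$ interactions of the relabelled particle adds $2\Pi_Q$ before the dilation. Therefore

$$
\begin{aligned}
E_{Q-1,1}(L_{Q+1})&\le s^2(Q-1+\gamma)W_Q+s(Q+2)\Pi_Q\\
&=Qf_Q-\Big(1-\gamma+\frac2D\Big)W_Q+\Big(2-\frac1D\Big)\Pi_Q+O(1/Q).
\end{aligned}\tag{10}
$$

We subtract this from $E_{Q+1}(L_{Q+1})=(Q+1)f_{Q+1}$ and find

$$
\Delta_{Q+1}\ge(Q+1)(f_{Q+1}-f_Q)+\Big(2+\frac2D-\gamma\Big)W_Q-\Big(1-\frac1D\Big)\Pi_Q+O(1/Q). \tag{11}
$$

In the mean (5) the first term telescopes to $(f_J-f_2)/\ln J$, which tends to zero. So does the contribution of the last term. Thus

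$$
\Delta\ge\liminf_{Q\to\infty}\left[\Big(2+\frac2D-\gamma\Big)W_Q-\Big(1-\frac1D\Big)\Pi_Q\right]. \tag{12}
$$

The negative Coulomb energy of the gas enters (12) with a minus sign. Correlations raise $W_Q$ and lower $\Pi_Q$, so they can only strengthen this bound. Inserting (8) and (6), we arrive at our main result: **for $D=2,3$, every concentration, and every $\gamma\le2+2/D$,**

$$
\Delta\ \ge\ \Delta_-\equiv\frac{2D+2-D\gamma}{2D+4}\,p_F^2+\frac{2}{\pi(D+1)}\,p_F . \tag{13}
$$

The mass condition only requires $m_{bip}\ge3m_{pol}/8$ in 3D and $m_{bip}\ge m_{pol}/3$ in 2D.

The coefficient of $p_F^2$ in (13) is smaller than in (2), so at high concentrations another trial state is preferable. Put the bipolaron in the constant wave function. Since $v$ has zero mean, $E_{Q,1}(L)\le E_Q(L)$. Dilating $\Psi_Q$ from $L_Q$ to $L_{Q+2}$ now gives

$$
\Delta_{Q+2}\ge(Q+2)(f_{Q+2}-f_Q)+\Big(2+\frac4D\Big)W_Q+\Big(2+\frac2D\Big)\Pi_Q+O(1/Q).
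$$

The first term again drops out of (5). With $W_0$ and $\Pi_0$ in place of $W_Q$ and $\Pi_Q$, the next two terms add up to exactly $\Delta_{HF}$. By (8),

$$
\Delta\ge\Delta_{HF}+\Big(2+\frac2D\Big)\liminf_{Q\to\infty}(\Pi_Q-\Pi_0). \tag{14}
$$

It remains to show that the last term is small compared with $p_F$. In 3D the asymptotic exactness of the exchange energy is a theorem of Graf and Solovej [8], and much finer energy asymptotics have recently been obtained [9]. We need periodic boxes and also $D=2$, so we give a short proof, using the particle-hole operators familiar from the bosonization of the electron gas.

Let $p_F\ge1$. Write $a=(\mathbf p,\text{spin})$ for an orbital, $\epsilon_a$ for its kinetic energy and $n_a=\langle c_a^\dagger c_a\rangle$ for its occupation in $\Psi_Q$. The fraction of excited particles is

$$
\nu=\frac1Q\sum_{a\notin F}n_a=\frac1Q\sum_{a\in F}(1-n_a).
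$$

If $\epsilon_F$ is the highest level in $F$, then

$$
Q(W_Q-W_F)=\sum_{a\notin F}(\epsilon_a-\epsilon_F)n_a+\sum_{a\in F}(\epsilon_F-\epsilon_a)(1-n_a).
$$

The orbitals of $F$ within $p_F^{3/2}$ of $\epsilon_F$ form a fraction at most $Cp_F^{-1/2}+o(1)$ of $F$. The holes in the other orbitals contribute at most $(W_Q-W_F)/p_F^{3/2}$ to $\nu$. By (8), $\nu\le Cp_F^{-1/2}+o(1)$.

Next let $A_{\mathbf k}$ be the set of $a\in F$ with $a+\mathbf k\notin F$. The structure factor of the determinant is $S_0(\mathbf k)=|A_{\mathbf k}|/Q\le1$. Define

$$
B_{\mathbf k}=\sum_{a\in A_{\mathbf k}}c_a^\dagger c_{a+\mathbf k},\qquad \beta(\mathbf k)=\frac{\|B_{\mathbf k}\Psi_Q\|^2}{Q}.
$$

Since $\rho_{\mathbf k}=\sum_ac^\dagger_{a+\mathbf k}c_a$, we have

$$
[B_{\mathbf k},\rho_{\mathbf k}]=[B_{\mathbf k},B_{\mathbf k}^\dagger]=\sum_{a\in A_{\mathbf k}}\big(c_a^\dagger c_a-c^\dagger_{a+\mathbf k}c_{a+\mathbf k}\big).
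$$

Call the mean value of this commutator $Q\kappa$. Then $S_0-2\nu\le\kappa\le1$. Expanding $\|(\rho_{\mathbf k}-B_{\mathbf k}^\dagger)\Psi_Q\|^2\ge0$, commuting $B_{\mathbf k}$ to the right and using $|\langle\rho_{\mathbf k}B_{\mathbf k}\rangle|\le Q\sqrt{S\beta}$, we get $\kappa\le(\sqrt S+\sqrt\beta)^2$.

If $\kappa\ge\beta$, this gives $S\ge\kappa-2\sqrt{\kappa\beta}\ge\kappa-2\sqrt\beta$. If $\kappa<\beta$, then $\kappa-2\sqrt\beta\le0\le S$. In either case

$$
S(\mathbf k)\ge S_0(\mathbf k)-2\nu-2\sqrt{\beta(\mathbf k)}. \tag{15}
$$

To bound $\beta$, split the field operator of spin $\tau$ into the parts $\psi_{<\tau}$ and $\psi_{>\tau}$ inside and outside $F$. Then $\sum_\tau\psi^\dagger_{<\tau}(\mathbf r)\psi_{>\tau}(\mathbf r)=V^{-1}\sum_{\mathbf k}B_{\mathbf k}e^{i\mathbf k\cdot\mathbf r}$, and the operator norms obey $\sum_\tau\|\psi_{<\tau}(\mathbf r)\|^2=n$. Parseval's identity and the Schwarz inequality give

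$$
\frac1V\sum_{\mathbf k}\beta(\mathbf k)\le\frac nQ\sum_\tau\int\|\psi_{>\tau}(\mathbf r)\Psi_Q\|^2d^Dr=n\nu. \tag{16}
$$

Now take $K=p_F/\lambda$ in (7), with $0<\lambda\le1$. Because $\hat\phi_1\le\hat v$ and $S_0\le1$,

$$
\frac1{2V}\sum_{\mathbf k\ne0}\hat\phi_1(S_0-1)\ge\frac1{2V}\sum_{\mathbf k\ne0}\hat v\,(S_0-1)=\Pi_F .
$$

For $k\le\lambda p_F$ we use $S-S_0\ge-1$. These modes and the last term of (7) together cost at most $C\lambda p_F+o(1)$. For $k>\lambda p_F$ we use (15), the Schwarz inequality and (16), together with $\int_{k>\lambda p_F}\hat\phi_1^2\,d^Dk\le Cp_F^{2-D}/\lambda$. The result is

$$
\Pi_Q\ge\Pi_0-Cp_F\big(\lambda+\nu/\lambda+\sqrt{\nu/\lambda}\big)-o(1).
$$

The choice $\lambda=p_F^{-1/6}$ and Eq. (14) give, for any bipolaron mass,

$$
\Delta\ge\Delta_{HF}-Cp_F^{5/6}\qquad(p_F\ge1). \tag{17}
$$

At high concentrations (2) is thus a sufficient condition for stability, up to an error of lower order than the exchange term.

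There is also a ceiling on the effect. Suppose that a fixed fraction $x>0$ of the charge is bound in bipolarons. The argument leading to (7), applied to charges 1 and 2, bounds the energy of this mixture from below by $Q[(1-x)^{1+2/D}W_0-Cp_F-o(1)]$. Also $E_Q(L_Q)\le Q[W_0+o(1)]$. Since $1-(1-x)^{1+2/D}\le(1+2/D)x$, the gain per bipolaron in the limit $Q\to\infty$ is at most

$$
p_F^2+Cp_F/x . \tag{18}
$$

A finite fraction of pairs therefore cannot gain more than the two powers of $p_F$ in (13) allow.

We now return to physical units and compare the criteria. By (13) the bipolaron is stable whenever

$$
\delta\le\Delta_-=\frac{p_F}{m_{pol}}\left[\frac{2D+2-D\gamma}{2D+4}\,p_F+\frac{D-1}{2(D+1)}\,p_d\right]. \tag{19}
$$

The term containing $p_d$ has the opposite sign to that in (2). For $D=3$, with $n_0=(m_b\omega_{\rm LO}/\hbar)^{3/2}$, the criterion reads

$$
\frac{\delta}{\hbar\omega_{\rm LO}}\le\frac{8-3\gamma}{10}\,\frac{m_b}{m_{pol}}\left(3\pi^2\frac n{n_0}\right)^{2/3}+\frac{(u-1)\alpha}{\sqrt2}\left(\frac{3n}{\pi n_0}\right)^{1/3}. \tag{20}
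$$

For a film with surface concentration $\sigma$ and $\sigma_0=n_0^{2/3}$ it reads

$$
\frac{\delta}{\hbar\omega_{\rm LO}}\le\frac{3-\gamma}4\,\frac{m_b}{m_{pol}}\,2\pi\frac\sigma{\sigma_0}+\frac43(u-1)\alpha\sqrt{\frac{\sigma}{\pi\sigma_0}}. \tag{21}
$$

The Coulomb term alone stabilizes a metastable bipolaron as soon as

$$
n\ge\frac{8\pi}3\left(\frac{\varepsilon_0\delta}{e^2}\right)^3\quad\text{(3D)},\qquad \sigma\ge\frac{9\pi}8\left(\frac{\varepsilon_0\delta}{e^2}\right)^2\quad\text{(2D)}. \tag{22}
$$

These concentrations do not depend on the masses and vanish as $\delta\to0$. Equation (2) requires $n>n_d$ however small $\delta>0$ is.

Comparison of (19) with (2) shows that $\Delta_->\Delta_{HF}$ for

$$
p_F<\frac{(D+2)(3D+1)}{(D+1)(2+D\gamma)}\,p_d . \tag{23}
$$

If $m_{bip}\ge2m_{pol}$, this covers all $n\le45\,n_d$ in 3D and all $\sigma\le9.6\,\sigma_d$ in 2D, where $\sigma_d$ is the 2D value of $n_d$. In terms of the Wigner–Seitz parameter of the polaron gas, it covers $r_s\ge0.85$ and $r_s\ge0.36$ respectively. Throughout this range the true stability region is strictly larger than the Hartree–Fock one.

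As an example, take the film considered in Ref. [4], with $\alpha=3.82$, $u=1.038$, $m_{pol}=62.7\,m_b$ and $\sigma_d\approx43\,\sigma_0$, so that $p_d^2/m_{pol}\approx4.3\,\hbar\omega_{\rm LO}$. Assume $m_{bip}\ge2m_{pol}$. At $\sigma=\sigma_d/4$ Eq. (2) predicts a loss of $1.08\,\hbar\omega_{\rm LO}$, whereas (19) guarantees a gain of $1.03\,\hbar\omega_{\rm LO}$. At $\sigma=\sigma_d$ Eq. (2) predicts no effect, whereas the gain is at least $3.4\,\hbar\omega_{\rm LO}$.

In 3D the size of the bipolaron is easily included. Let its charge have a spherical distribution with mean square radius $R^2$. By Newton's theorem the smearing can only lower its potential, and the integral of the change is $-4\pi e^2R^2/3\varepsilon_0$. The background compensates this integral, so the energy of any state rises by at most $4\pi e^2nR^2/3\varepsilon_0$. The bound (19) therefore holds with its Coulomb term multiplied by $1-\frac89(p_FR/\hbar)^2$. This term stays positive for $p_FR\le\hbar$.

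To conclude, in the model of Ref. [4] a polaron gas favors the bipolaron at every concentration, in both two and three dimensions. The Fermi statistics and the Coulomb interaction both contribute positive terms to the bound (13), and there is no window of destabilization.

Two limitations should be kept in mind. First, the results are exact for the Hamiltonians (3), in which $\delta$ and the masses are input parameters. They apply to a crystal only while the quasi-particles keep their internal structure, and they do not address whether a metastable state of the Fröhlich Hamiltonian exists. Second, for a single bipolaron we have obtained lower bounds on $\Delta$ and not its value. Outside the range (23) we have proved (13) and (17), but not that $\Delta$ exceeds $\Delta_{HF}$.

---

[1] J. T. Devreese and A. S. Alexandrov, Rep. Prog. Phys. **72**, 066501 (2009).

[2] G. Verbist, F. M. Peeters and J. T. Devreese, Phys. Rev. B **43**, 2712 (1991).

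[3] R. L. Frank, E. H. Lieb, R. Seiringer and L. E. Thomas, Publ. Math. IHÉS **113**, 39 (2011); R. L. Frank, E. H. Lieb and R. Seiringer, Commun. Math. Phys. **313**, 405 (2012).

[4] M. A. Smondyrev, A. A. Shanenko and J. T. Devreese, arXiv:cond-mat/9802071; Phys. Rev. B **63**, 024302 (2000). The 3D criterion was first proposed by the same authors in Solid State Commun. **98**, 1091 (1996).

[5] G. De Filippis, V. Cataudella and G. Iadonisi, arXiv:cond-mat/9810365.

[6] S. Fratini and P. Quémerais, Mod. Phys. Lett. B **12**, 1003 (1998); G. Rastelli and S. Ciuchi, Phys. Rev. B **71**, 184303 (2005).

[7] E. E. Salpeter, Aust. J. Phys. **7**, 373 (1954); L. S. Brown, D. C. Dooling and D. L. Preston, arXiv:physics/0509190.

[8] G. M. Graf and J. P. Solovej, Rev. Math. Phys. **6**, 977 (1994).

[9] Y. Chen, Y. Ma and Z. Zhao, arXiv:2612.34140.
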